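\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\PCol}{PCol}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
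\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sparse incomparability for edge-coloring problems with forbidden cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sparse incomparability lemma is the tool with which Feder and Vardi reduced finite constraint satisfaction to vertex-coloring problems with forbidden patterns. It has been open whether their strategy can be carried out for edge-colorings. We carry it out for forbidden cliques. In deterministic polynomial time, the variables of a sorted instance can be laid out on the edges of a graph so that no unintended clique arises and satisfiability is preserved for all templates of bounded size at once. A second version preserves the optimum up to an arbitrarily small error.

Consequently, on $N$-partite graphs every promise edge-coloring problem with forbidden cliques is poly-time equivalent to a finite promise constraint satisfaction problem, and approximation thresholds transfer as well. We deduce that it is NP-hard to avoid a monochromatic $\K_t$ with any constant number of edge-colors, even if two colors suffice. For $t\geq4$ we find the exact threshold: unless P $=$ NP, the infimum of the fractions of monochromatic $\K_t$'s that can be guaranteed in polynomial time is the Ramsey multiplicity constant.
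\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Goodman~\cite{Goodman}, every $2$-coloring of the edges of a large complete graph makes asymptotically at least a quarter of its triangles monochromatic. In general, let $\mu_d(t,n)$ be the least possible fraction of monochromatic copies of $\K_t$ in a $d$-edge-coloring of $\K_n$. This number is nondecreasing in $n$ by averaging. Its limit $\mu_d(t)$, the \emph{Ramsey multiplicity constant}, is positive by Ramsey's theorem. Already $\mu_2(4)$ is unknown, although Thomason~\cite{Thomason} showed that it is below the value $1/32$ of a random coloring. For arbitrary graphs, it is NP-complete even to tell whether monochromatic cliques can be avoided altogether~\cite{GJ,Burr}. We study approximate versions of this question, one of which is the following.

\begin{problem}[$\PCol(\mathcal F,\mathcal F')$]
Fix finite families $\mathcal F$ and $\mathcal F'$ of edge-colored cliques, each with its own finite set of colors, such that every graph with an $\mathcal F$-free edge-coloring also has an $\mathcal F'$-free one.\\
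\textbf{Input:} A graph $\G$.\\
\textbf{Task:} Accept if $\G$ has an $\mathcal F$-free edge-coloring. Reject if it has no $\mathcal F'$-free one.
\end{problem}

Here a coloring is \emph{$\mathcal F$-free} if it contains no copy of a member of $\mathcal F$. The decision problem $\PCol(\mathcal F,\mathcal F)$ is denoted by $\Col(\mathcal F)$.

\subsection{Ramsey-type problems and constraint satisfaction}
Edge-coloring problems with forbidden patterns are expressible in the logic GMSNP, which originates in work of Madelaine~\cite{Madelaine} and of Bienvenu, ten Cate, Lutz, and Wolter~\cite{OBDA}. Barsukov, Mottet, and Perinti~\cite{BMP} classified these problems for monochromatic cliques and odd cycles. Barsukov, Feller, Hadek, and Perinti~\cite{BFHP} then proved that $\Col(\mathcal F)$ is in P or NP-complete for every family of edge-colored cliques.

Both papers compare the coloring problem with a finite constraint satisfaction problem (CSP), whose variables are the edges of the input. The reduction to the CSP is immediate. The reduction back uses gadgets whose existence is derived from the particular family $\mathcal F$, in~\cite{BFHP} through the polymorphisms of the CSP. Such arguments settle exact solvability. They do not by themselves apply to a pair of families, and they do not preserve the value of an optimal coloring.

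\subsection{The role of sparse incomparability}
For vertex-colorings there is a reduction that ignores the algebra of the template. Feder and Vardi~\cite{FV} replace a CSP instance by an equivalent one of large girth, and then replace each constraint by a copy of a pattern. Large girth guarantees that no further patterns appear. The first step is the \emph{sparse incomparability lemma}, which was derandomized by Kun~\cite{Kun}. It works for all templates of bounded size simultaneously, and so it is also suited to promise problems; see~\cite{BBN} for promise vertex-coloring.

If the variables are edges, large girth no longer suffices. Gluing two cliques along an edge also glues its endpoints. These identifications spread through the instance, collapse edges that should stay distinct, and create new cliques, as illustrated in~\cite{BFHP}. Structural Ramsey theory~\cite{NR} can repair this, but the resulting graphs are far too large for a polynomial-time reduction. Whether the strategy of Feder and Vardi can work for edge-colorings is recorded in~\cite{BMP} as a problem that has been open for almost twenty years.

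\subsection{Contributions}
We solve this problem for forbidden cliques. Fix $N\geq 3$. In a \emph{partite instance}, every variable has a \emph{sort} $ab$, which is a $2$-element subset of $[N]$. Every constraint has a \emph{support} $I\subseteq[N]$ and involves one variable of each sort contained in $I$. A constraint thus looks like a clique, but the variables have no endpoints, and constraints may share them in an arbitrary way. A \emph{realization} of the instance is an $N$-partite graph whose edges are labeled by variables so that the labels of each clique occur together in one constraint. Full definitions are in Section~\ref{sec:prelims}.

\begin{theorem}[Sparse incomparability for edges]\label{thm:main}
Fix $d$ and a partite signature $\sigma$. Given a partite $\sigma$-instance $\X$, one can compute in deterministic polynomial time a realization $\G$ of $\X$ with the following property. For every $\sigma$-structure $\T$ with at most $d$ elements, $\X\to\T$ if and only if $\G$ has a valid $\T$-coloring.
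\end{theorem}

The construction also preserves optimal values. A \emph{cost function} $\psi$ assigns a number in $[0,1]$ to each isomorphism type of $d$-edge-colored $\K_t$. For a graph containing a $\K_t$, let $\opt_\psi$ be the least average cost of its $\K_t$'s in a $d$-edge-coloring. For an instance whose supports have size $t$, let $\opt_\psi$ be the least average cost of its constraints under an assignment.

\begin{theorem}\label{thm:weighted}
Fix $N\geq t\geq3$, $d$, and $\eps>0$. Given a partite instance $\X$ whose supports have size $t$, possibly with repeated constraints, one can compute in deterministic polynomial time a realization $\G$ of $\X$ such that $|\opt_\psi(\G)-\opt_\psi(\X)|\leq\eps$ for every cost function $\psi$.
\end{theorem}

Theorem~\ref{thm:main} identifies the complexity of promise edge-coloring on partite graphs.

\begin{theorem}\label{thm:promise}
For every $N$, the problem $\PCol(\mathcal F,\mathcal F')$ on graphs given with an $N$-partition is poly-time equivalent to a promise CSP with finite templates.
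\end{theorem}

For $\mathcal F=\mathcal F'$ this yields a short new proof of the dichotomy of~\cite{BFHP} (Corollary~\ref{cor:dichotomy}). In the same way, Theorem~\ref{thm:weighted} shows that approximating $\opt_\psi$ on arbitrary graphs is exactly as hard as it is for a sequence of finite CSPs (Corollary~\ref{cor:approx}). For the original Ramsey problem we obtain the following, where part (2) matches part (3).

\begin{theorem}\label{thm:ramsey}
Let $t\geq3$, $d\geq2$, and $\eps>0$.
\begin{enumerate}[(1)]
\item Among $\K_{t+1}$-free graphs, it is NP-hard to distinguish those that have a $2$-edge-coloring with no monochromatic $\K_t$ from those that have no such $d$-edge-coloring.
\item If $t\geq4$, this remains true when, in the second case, every $d$-edge-coloring makes at least a $(\mu_d(t)-\eps)$-fraction of the $\K_t$'s monochromatic.
\item For every graph, a $d$-edge-coloring in which at most a $(\mu_d(t)+\eps)$-fraction of the $\K_t$'s is monochromatic can be found in polynomial time.
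\end{enumerate}
\end{theorem}

Our graphs are defined by explicit equations over a field of polynomial size. To recover a solution from a coloring, we drop the equations one group at a time and color the edges that appear. The best color for an edge is determined by $d$ averages over the cliques through it, and we show that these averages have nearly the same low moments on old and new edges. This outline is borrowed from the dense model argument of Green and Tao~\cite{GT} and from the densification method of Conlon, Fox, and Zhao~\cite{CFZ}. Their theorems do not apply here, since in their pseudorandom graphs all kinds of triangles occur. The new ingredient is a gadget that excludes the unwanted triangles and still expands inside the common neighborhood of any bounded number of typical vertices.

\section{Notations and Definitions}\label{sec:prelims}

Graphs are finite and loopless. We assume that forbidden cliques have at least three vertices, since a forbidden edge merely removes a color. The parts of an $N$-partite graph are numbered by $[N]$. The \emph{sort} of an edge, and the \emph{support} of a clique, is the set of parts that it meets.

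A \emph{partite signature} $\sigma$ is a finite set of relation symbols. Each $R\in\sigma$ has a support $I_R\subseteq[N]$ with $|I_R|\geq3$, and its coordinates are indexed by the sorts $ab\subseteq I_R$. A \emph{partite instance} is a finite $\sigma$-structure $\X$ whose elements, the \emph{variables}, have sorts, such that coordinate $ab$ of every tuple holds a variable of sort $ab$. A \emph{constraint} is a symbol together with a tuple of its relation. We discard variables that occur in no constraint. The templates $\T$ are arbitrary $\sigma$-structures, and $\X\to\T$ means that there is a homomorphism.

A \emph{cycle} of length $\ell\geq2$ consists of distinct constraints $C_1,\dots,C_\ell$ and distinct variables $v_1,\dots,v_\ell$ such that $v_i$ occurs in $C_i$ and $C_{i+1}$, with indices modulo $\ell$. An instance has \emph{girth greater than $3$} if it has no cycle of length $2$ or $3$.

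An \emph{$\X$-labeled graph} is an $N$-partite graph in which every edge is labeled by a variable of $\X$ of the same sort. A clique is \emph{covered} by a constraint $C$ if all of its labels occur in $C$. It is a \emph{copy} of $C$ if, in addition, it has the same support as $C$. The graph is a \emph{realization} of $\X$ if each clique with at least three vertices is covered by some constraint. A map from the edges to $\T$ is a \emph{valid $\T$-coloring} if it sends every copy of a constraint with symbol $R$ to a tuple of $R^\T$. Composing the labeling with a homomorphism $\X\to\T$ always gives a valid coloring.

\begin{proposition}\label{prop:triangles}
If $\X$ has girth greater than $3$, then an $\X$-labeled graph in which every triangle is covered is a realization.
\end{proposition}
\begin{proof}
Two constraints share at most one variable, so each triangle is covered by a unique constraint. Consider a $\K_4$. If three of its triangles had pairwise distinct constraints, then the three edges that they share in pairs would give a cycle of length $3$. Hence two of the triangles have the same constraint $C$, which then contains five of the six labels. Each remaining triangle has two labels in $C$, so its constraint is $C$ as well. In a larger clique, any two triangles with a common edge lie in a $\K_4$. It follows that all its triangles have the same constraint.
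\end{proof}

We use the classical lemma in the following form.

\begin{theorem}[\cite{FV,Kun}]\label{thm:kun}
Fix a finite signature and $d$. Given a structure $\X$, one can compute in deterministic polynomial time a structure $\X'$ of girth greater than $3$ such that $\X'\to\X$, and such that $\X'\to\T$ implies $\X\to\T$ whenever $\T$ has at most $d$ elements.
\end{theorem}

If $\X$ is partite, then $\X'$ is partite with the sorts inherited from $\X$.

\section{Proof of sparse incomparability}\label{sec:main}

Let $\Y\to\X$ be a homomorphism of partite instances. We call the image of a variable of $\Y$ its \emph{name}. For a variable $e$ of $\Y$, let $\Sigma(e)$ be the set of images of the constraints that contain $e$. The homomorphism is \emph{$\Delta$-narrow} if $|\Sigma(e)|\leq\Delta$ for all $e$.

Suppose that each constraint $C$ of $\Y$ is given a function $\psi_C$ from the $d$-colorings of its coordinates to $[0,1]$. The \emph{cost} of an assignment is the average of the values $\psi_C$. The \emph{cost} of an edge-coloring of a $\Y$-labeled graph is the expectation of $\psi_C$ on a uniformly random copy of a uniformly random constraint $C$. Both theorems will follow from the next statement.

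\begin{proposition}\label{prop:core}
Fix $\sigma$, $d$, $\Delta$, and $\eps>0$. Given a $\Delta$-narrow homomorphism $\Y\to\X$, where $\X$ has girth greater than $3$, one can compute in deterministic polynomial time a $\Y$-labeled graph $\G$ such that:
\begin{enumerate}[(1)]
\item replacing labels by their names makes $\G$ a realization of $\X$;
\item every constraint of $\Y$ has a copy in $\G$, and for constraints with supports of equal size the numbers of copies differ by a factor of at most $1+\eps$;
\item if $\T$ has at most $d$ elements and $\G$ has a valid $\T$-coloring, then $\Y\to\T$;
\item for all functions $\psi_C$ and every $d$-edge-coloring $\chi$ of $\G$, some assignment of $\Y$ has cost at most $\cost(\chi)+\eps$.
\end{enumerate}
\end{proposition}

The argument has four steps.
\begin{description}
\item[Narrow instances] We derive Theorems~\ref{thm:main} and~\ref{thm:weighted} from Proposition~\ref{prop:core}.
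\item[Lifts and books] We give a criterion under which a condition on edges can be dropped at little cost.
\item[Gadgets] We define conditions that separate parallel edges and destroy uncovered triangles, and we verify the criterion for them.
\item[Construction of the graph] We impose all these conditions in turn.
\end{description}

\subsection{Narrow instances}

\begin{lemma}\label{lem:helly}
Given a partite instance $\X$, one can compute in polynomial time a $d$-narrow homomorphism $\Y\to\X$ such that $\Y\to\T$ implies $\X\to\T$ whenever $\T$ has at most $d$ elements.
\end{lemma}
\begin{proof}
The variables of $\Y$ are the pairs $(v,\Sigma)$, where $\Sigma$ is a nonempty set of at most $d$ constraints containing $v$. For each constraint $C$ of $\X$, include every constraint obtained by replacing each variable $v$ of $C$ by some $(v,\Sigma)$ with $C\in\Sigma$. The projection to $\X$ is $d$-narrow.

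Let $h\colon\Y\to\T$, and put $T_{v,C}=\{h(v,\Sigma)\mid C\in\Sigma\}$. For fixed $v$, any at most $d$ of these sets have a common element. Hence all of them do: otherwise we could choose, for each element of $\T$, a set that misses it. Map $v$ to such a common element. The resulting values on a constraint $C$ are the values of $h$ on one of the constraints that replace $C$, so we have a homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:kun} to obtain $\X'\to\X$, then Lemma~\ref{lem:helly} to obtain $\Y\to\X'$, and then Proposition~\ref{prop:core}. The resulting graph is a realization of $\X'$, hence of $\X$. A coloring that is valid for the $\X$-labels is valid for the $\Y$-labels. It therefore gives $\Y\to\T$, then $\X'\to\T$, and finally $\X\to\T$. The converse holds for every labeled graph.
\end{proof}

For optimal values we use standard degree reduction and sparsification, in the spirit of~\cite{PY,FV}.

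\begin{lemma}\label{lem:degree}
Let $\X$ be as in Theorem~\ref{thm:weighted}. One can compute in polynomial time an instance $\X'\to\X$ of girth greater than $3$, in which each variable occurs in a bounded number of constraints, such that $|\opt_\psi(\X')-\opt_\psi(\X)|\leq\eps$ for all $\psi$.
\end{lemma}
\begin{proof}
Let $s=\binom t2$, and let $\eps_1>0$ be small. In both steps below, all constraints are replaced by equally many new ones. Thus the optimum cannot increase, and we need only bound its decrease.

For each variable $v$, take a $D$-regular multigraph on the set $O_v$ of constraints containing $v$, whose nontrivial eigenvalues are at most $\eps_1D$ in absolute value. Such graphs can be constructed in polynomial time, with $D$ depending only on $\eps_1$~\cite{HLW}. Introduce a variable $(v,C')$ for each $C'\in O_v$. Replace a constraint $C$ by $D^s$ constraints: for each variable $v$ of $C$, choose one of the $D$ neighbors $C'$ of $C$ in $O_v$, and substitute $(v,C')$ for $v$. Each new variable occurs in $D^s$ constraints. Given an assignment, let $\theta_v$ be the distribution of colors on all copies of $v$, and let $\theta_{v,C}$ be the distribution on the neighbors of $C$. The eigenvalue bound gives $\E_{C\in O_v}\|\theta_{v,C}-\theta_v\|_1\leq d\eps_1$. Drawing the value of each $v$ independently from $\theta_v$ therefore raises the expected cost by at most $sd\eps_1$.

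Next, split the constraints into a bounded number of classes so that constraints with a common variable lie in different classes. For a large constant $M$, we can choose for each class $i$ a list $L_i$ of maps from the set of sorts to $[M]$ such that the lists have equal length and:
\begin{enumerate}[(a)]
\item no two or three list entries form a cycle, where $h$ is viewed as the set of pairs $(ab,h(ab))$;
\item for all sets $B_{ab}\subseteq[M]$, the fraction of $h\in L_i$ with $h(ab)\in B_{ab}$ for all $ab$ is within $\eps_1$ of $\prod_{ab}(|B_{ab}|/M)$.
\end{enumerate}
Indeed, take $\lfloor M^{1.1}\rfloor$ random maps for each list. Chernoff's bound and a union bound over the $2^{O(M)}$ choices of sets give (b) with error $\eps_1/2$. The expected number of short cycles is $O(M^{0.3})$, so we may delete an entry from each and trim the lists to equal length.

Replace each variable $v$ by $\{v\}\times[M]$. Replace each constraint of class $i$ by one constraint for every $h\in L_i$, substituting $(v,h(ab))$ for its variable $v$ of sort $ab$. In a cycle of length $2$ or $3$, any two constraints share a variable, so they come from distinct list entries. Moreover, the variables of the cycle have distinct sorts. This is excluded by (a). By (b), giving each $v$ the color of a random copy raises the expected cost by at most $d^s\eps_1$.
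\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Apply Proposition~\ref{prop:core} to the identity map of the instance $\X'$ from Lemma~\ref{lem:degree}. Every $\K_t$ of $\G$ is a copy of exactly one constraint of $\X'$. By item (2), the cost of a coloring is within $\eps$ of its average over all $\K_t$'s. Pulling back an assignment, and using item (4) in the other direction, we get $|\opt_\psi(\G)-\opt_\psi(\X')|\leq2\eps$. It remains to rescale $\eps$.
\end{proof}

\subsection{Lifts and books}
For the rest of the section, fix $\Y\to\X$ and the functions $\psi_C$. Constants in $O(\cdot)$ depend only on $\sigma,d,\Delta,\eps$.

A \emph{host} is a $\Y$-labeled multigraph in which parallel edges have distinct labels and every constraint has a copy. A clique in a multigraph includes a choice of one edge for each pair of its vertices. A \emph{cell} is a constraint $C$ together with a copy of $C$. We draw cells from the distribution used to define the cost, and write $\psi_Q=\psi_C$ for a cell $Q$ with constraint $C$.

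A \emph{lift} of a host $\HH$ is given by finite sets $\Omega_1,\dots,\Omega_N$ and a relation $R_f\subseteq\Omega_a\times\Omega_b$ for every edge $f$, where $ab$ is the sort of $f$. Its vertices are the pairs $(x,\omega)$ with $x$ in part $a$ and $\omega\in\Omega_a$. For each edge $f=xy$ and each $(\omega,\omega')\in R_f$, it has an edge between $(x,\omega)$ and $(y,\omega')$ with the label of $f$.

The lift is \emph{even} if the number of cells lying over a cell of $\HH$ is positive and depends only on its support. A random cell of an even lift is a uniformly random lift of a random cell of $\HH$.

To \emph{open} the sort $ab$ is to replace $R_f$ by $\Omega_a\times\Omega_b$ for all $f$ of this sort. If all sorts are open, then every coloring of the lift yields a coloring of $\HH$ of no greater cost: restrict it to the copy of $\HH$ given by a random point of $\Omega_1\times\dots\times\Omega_N$.

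Let $\HH^-$ and $\HH^+$ be even lifts of $\HH$, the second obtained from the first by opening $ab$. Take an edge $f$ of $\HH$ of sort $ab$ and cells $Q_1,\dots,Q_j$ containing $f$, with repetitions allowed. A \emph{book} in $\HH^\pm$ consists of one lift of each $Q_i$, all containing the same lift of $f$. It is described by its \emph{spine} $(\omega_a,\omega_b)$ and its \emph{pages} $\pi=(\pi_1,\dots,\pi_j)$. Here $\pi_i$ lists the elements that the lift of $Q_i$ uses in the parts other than $a$ and $b$.

\begin{definition}
The sort $ab$ is \emph{$(m,\delta)$-removable} if, separately in $\HH^-$ and in $\HH^+$, some lifts of each edge $f$ of sort $ab$ can be declared \emph{regular} so that the following holds for all $1\leq j\leq m$ and all cells $Q_1,\dots,Q_j$ containing $f$.
\begin{enumerate}[(R1)]
\item In each of the two hosts, all regular lifts of $f$ lie in equally many lifts of $Q_1$, and a uniformly random book has a regular spine with probability at least $1-\delta$.
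\item For all $[0,1]$-valued functions $\varphi,\varphi'$, the expectations of $\varphi(\omega_a,\pi)\varphi'(\omega_b,\pi)$ over uniformly random books in $\HH^-$ and in $\HH^+$ differ by at most $\delta$.
\end{enumerate}
\end{definition}

Let $S=\binom N2+3N(N-1)(N-2)$. This will be the number of times that we open a sort. Put $\eps'=\eps/(2S)$. Fix a polynomial that approximates the function $\min$ on $[0,1]^d$ to within $\eps'/2$, and let $m\geq d$ be an upper bound on its degree.

\begin{lemma}\label{lem:removal}
If $ab$ is $(m,\delta)$-removable with $\delta<1$, then for every $d$-coloring $\chi$ of $\HH^-$ there is a $d$-coloring $\chi^+$ of $\HH^+$ such that
\[
\cost(\chi^+)\leq\cost(\chi)+\eps'+O(\delta)
\quad\text{and}\quad
\cost(\chi^+)\leq3\bigl(\cost(\chi)+O(\delta)\bigr)^{1/d}.
\]
\end{lemma}
\begin{proof}
The edges of sorts other than $ab$ are the same in both hosts, and they keep their colors. The cells whose support does not contain $ab$ then contribute the same amount $c_0$ to both costs. For an edge $f$ of $\HH$ of sort $ab$, let $w(f)$ be the probability that a random cell contains $f$. Note that $\sum_fw(f)\leq1$, and ignore the edges with $w(f)=0$.

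Let $g$ be a regular lift of $f$ in $\HH^\pm$, and let $\gamma\in[d]$. Draw a random cell $Q$ conditioned on containing $f$, and then a uniformly random lift of $Q$ containing $g$. Let $D^\pm_\gamma(g)$ be the expected value of $\psi_Q$ on this lift when $g$ has color $\gamma$ and the other edges are colored by $\chi$. Put
\[
M^\pm=\sum_fw(f)\,\E_g\min_\gamma D^\pm_\gamma(g),
\]
where $g$ is a uniformly random regular lift of $f$ in $\HH^\pm$. Let $\chi^+$ give each regular edge $g$ a color minimizing $D^+_\gamma(g)$, and color the irregular edges arbitrarily. By (R1) with $j=1$,
\begin{equation}\label{eq:costs}
\cost(\chi)\geq c_0+M^--\delta,\qquad \cost(\chi^+)\leq c_0+M^++\delta .
\end{equation}

We claim that for every $f$, every $j\leq m$, and all $\gamma_1,\dots,\gamma_j\in[d]$,
\begin{equation}\label{eq:moments}
\E_g\prod_{i=1}^jD^+_{\gamma_i}(g)=\E_g\prod_{i=1}^jD^-_{\gamma_i}(g)+O(\delta).
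\end{equation}
Expand the products, using independent cells $Q_1,\dots,Q_j$ containing $f$, and fix these cells. By (R1), a uniformly random book conditioned on having a regular spine has a uniform regular spine, and its pages are independent and uniform given the spine. Up to an error of $\delta$, each side is thus the expectation over all books of $\prod_i\psi_{Q_i}$, where the $i$th factor is evaluated with color $\gamma_i$ on the spine.

There are at most $d^{mN}$ ways to color the edges that join the spine vertex in part $a$ to the pages. For each of them, let $\varphi(\omega_a,\pi)$ indicate that $\chi$ colors these edges in this way. Once these colors are fixed, the product is a function $\varphi'(\omega_b,\pi)$. So the product is a sum of at most $d^{mN}$ terms to which (R2) applies. This proves~\eqref{eq:moments}.

Applying~\eqref{eq:moments} to the monomials of the approximating polynomial gives $M^+\leq M^-+\eps'+O(\delta)$, and the first inequality follows from~\eqref{eq:costs}. For the second, use Jensen's inequality and~\eqref{eq:moments} with $j=d$:
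\[
(M^+)^d\leq\sum_fw(f)\,\E_g\prod_{\gamma=1}^dD^+_\gamma(g)
\leq\sum_fw(f)\,\E_g\prod_{\gamma=1}^dD^-_\gamma(g)+O(\delta)\leq M^-+O(\delta).
\]
Hence each of $c_0$, $M^+$, and $\delta$ is at most $(\cost(\chi)+O(\delta))^{1/d}$.
\end{proof}

\subsection{Gadgets}
Let $n$ bound the numbers of variables and constraints of $\X$ and $\Y$. Let $\F$ be the field with $q$ elements, where $q>n+\Delta$ is a large prime, and put $k=4m+4$. Identify the variables of $\Y$ with distinct elements of $\F$, and do the same for the variables of $\X$. In the two lifts below, all sets $\Omega_a$ that are not mentioned are singletons, and all sorts that are not mentioned are open.

\emph{The separating gadget for a sort $ab$.} Put $\Omega_a=\Omega_b=\F^k\times\F$. For an edge $f$ of sort $ab$ with label $e$, let $R_f$ consist of the pairs $((p,s),(z,s'))$ with
\[
\langle p,z\rangle+s+s'=e .
\]
This lift has no parallel edges of sort $ab$.

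\emph{The triangle gadget for an ordered triple $(a,b,c)$ of distinct parts.} A \emph{row} is a pair $r=(p,\alpha)$, where $p\in\F^k$ and $\alpha$ is a univariate polynomial over $\F$ of degree at most $\Delta$. The rows form a vector space $\mathcal R$. The row $r$ \emph{accepts} $(z,i)\in\F^k\times\F$ if $\langle p,z\rangle=\alpha(i)$. This condition is linear in $r$.

Let $f$ be an edge of sort $ab$ with label $e$. Each constraint in $\Sigma(e)$ whose support contains $c$ gives a pair of names, namely its variables of sorts $ac$ and $bc$. Two such constraints share the name of $e$, and hence no other variable. So these pairs have distinct first entries and distinct second entries. Using elements of $\F$ that are not names, extend them to a set
\[
M_f=\{(i_1,j_1),\dots,(i_\Delta,j_\Delta)\}
\]
with the same property. Write $(p,\alpha)\sim_f(p',\beta)$ if $p=p'$ and $\alpha(i_\ell)=\beta(j_\ell)$ for all $\ell$. By interpolation, each row has exactly $q$ partners on either side of $\sim_f$. Moreover,
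\begin{equation}\label{eq:transfer}
\text{if $r'\sim_fr$ and $(i,j)\in M_f$, then $r'$ accepts $(z,i)$ if and only if $r$ accepts $(z,j)$.}
\end{equation}

Put $\Omega_a=\mathcal R^2$, $\Omega_b=\mathcal R\times\F$, and $\Omega_c=\F^k$. We write their elements as $(r_0,r_1)$, $(r,\lambda)$, and $z$. The relations are as follows.
\begin{itemize}
\item For an edge of sort $ac$ whose label has name $i$: both $r_0$ and $r_1$ accept $(z,i)$.
\item For an edge of sort $bc$ whose label has name $j$: the row $r$ accepts $(z,j)$.
\item For an edge $f$ of sort $ab$: we have $r_0+\lambda r_1\sim_fr$.
\end{itemize}

If a cell contains $f$ and meets part $c$, then its names on $ac$ and $bc$ form a pair in $M_f$. By~\eqref{eq:transfer}, the second condition then follows from the other two on this cell. Solving the conditions one after another shows that the number of lifts of a cell is positive and depends only on which of $a,b,c$ lie in its support. For instance, it is $q^{3k+2\Delta+2}$ if all three do. The same independence holds after opening $ab$, then $ac$, then $bc$, and it holds for the separating gadget. So all these lifts are even.

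\begin{lemma}\label{lem:removable}
There is $\delta=O(q^{-1/2})$ such that the sort $ab$ is $(m,\delta)$-removable in the separating gadget, and the sorts $ab$, $ac$, $bc$ are $(m,\delta)$-removable in the triangle gadget when opened in this order.
\end{lemma}
\begin{proof}
We begin with the sort $ab$ of the triangle gadget. Fix $f$ and $Q_1,\dots,Q_j$. Only the cells that meet part $c$ have nontrivial pages. Suppose that there are $h\leq m$ of them, with pages $\bar z=(z_1,\dots,z_h)$.

Call a spine regular in $\HH^-$ if the vector parts of $r_0,r_1$ are linearly independent, and regular in $\HH^+$ if those of $r_0,r_1,r$ are. A regular spine admits exactly $q^{k-2}$ values of each $z_\ell$ in $\HH^-$, by~\eqref{eq:transfer}, and exactly $q^{k-3}$ in $\HH^+$. In both hosts, the irregular spines form a fraction at most $q^{3-k}$ of all spines, and each admits at most $q^k$ values of $z_\ell$. They therefore account for a fraction $O(q^{3-k+3m})=O(1/q)$ of the books. This proves (R1).

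For (R2), first fix $\bar z$. Let $W\subseteq\mathcal R$ be the subspace of rows that accept each $z_\ell$ together with the name that its cell has on $ac$. Define $W'$ in the same way using $bc$. By~\eqref{eq:transfer}, the set
\[
Z=\{(r',r)\in W\times W'\mid r'\sim_fr\}
\]
projects onto both $W$ and $W'$ with fibers of size $q$. In particular, $|W|=|W'|$. The books with pages $\bar z$ in $\HH^+$ are the elements of $W^2\times W'\times\F$, so there are $q|W|^3$ of them. In $\HH^-$ they correspond to the choices of $(r',r)\in Z$, $\lambda\in\F$, and $r_1\in W$, with $r_0=r'-\lambda r_1$. So there are $q^2|W|^2$ of them.

We have $|W|=q^{-h}|\mathcal R|$ if $\bar z$ is linearly independent, and $|W|\leq|\mathcal R|$ always. At most a fraction $q^{m-k}$ of all $\bar z$ is dependent. Thus, in both hosts, the distribution of the pages of a random book is within $O(q^{4m-k})=O(1/q)$ of uniform. It suffices to compare the expectations in (R2) for a fixed $\bar z$.

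Regard $\varphi$ as a function on $W^2$, with mean $\bar\varphi$. Let $\varphi_\lambda(r')$ be its mean over the pairs with $r_0+\lambda r_1=r'$. For $\lambda\neq\lambda'$, the rows $r_0+\lambda r_1$ and $r_0+\lambda'r_1$ are independent when $(r_0,r_1)$ is uniform in $W^2$. Hence the $q$ functions $\varphi_\lambda(r_0+\lambda r_1)-\bar\varphi$ are the projections of $\varphi-\bar\varphi$ to pairwise orthogonal subspaces of $L^2(W^2)$. Bessel's inequality gives
\[
\E_{\lambda\in\F,\,r'\in W}\bigl(\varphi_\lambda(r')-\bar\varphi\bigr)^2\leq 1/q .
\]
In $\HH^+$ the expectation in (R2) is $\bar\varphi\cdot\E\varphi'(r,\lambda)$. In $\HH^-$ it is $\E\varphi_\lambda(r')\varphi'(r,\lambda)$, where $(r',r)$ is uniform in $Z$ and $\lambda$ is uniform and independent of it. Since $r'$ is uniform in $W$ and $r$ is uniform in $W'$, the Cauchy--Schwarz inequality bounds the difference by $q^{-1/2}$.

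In the remaining three cases, declare every spine regular. For $ac$, the only condition on a page is that its row $r$ accepts $z$ with a given name. For each $z$, this holds for exactly a fraction $1/q$ of the rows. For $bc$ and for the separating gadget, there is no condition on the pages. So (R1) holds.

To check (R2), write the spine as $(\omega,\omega')$, where $\omega'$ is the end that contains $z$. The condition to be dropped consists of one or two equations of the form
\[
\langle p_\ell,z\rangle=g_\ell(\omega)+g'_\ell(\omega'),
\]
where the $p_\ell$ are distinct blocks of coordinates of $\omega$. Let $\nu$ be the indicator of these equations, normalized to have mean $1$. Relative to the uniform distribution on all spines and pages, the books of $\HH^+$ have a density $\rho(\omega',\pi)\leq q^m$, and those of $\HH^-$ have density $\nu\rho$. Expanding in additive characters, $\nu-1$ is a sum of fewer than $q^2$ terms. Each is a product of $\exp(2\pi i\langle p,z\rangle/q)$, a function of $\omega$, and a function of $\omega'$, all of modulus $1$. Here $p$ is a nontrivial linear combination of the $p_\ell$, so it is uniform in $\F^k$. By Parseval's identity, the correlation of such a term with a product $\varphi(\omega)\varphi'(\omega')$ of functions bounded by $1$ is at most $q^{-k/2}$. Fixing $\pi$ and then averaging over it, we bound the difference in (R2) by $q^{m+2-k/2}\leq1/q$.
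\end{proof}

Call a lift of an edge $f$ of sort $ab$ in the triangle gadget \emph{bad} if, writing $r_0+\lambda r_1=(p,\alpha)$ and $r=(p,\beta)$, we have $\alpha(i)=\beta(j)$ for some pair of names $(i,j)\notin M_f$.

\begin{lemma}\label{lem:bad}
In the triangle gadget for $(a,b,c)$:
\begin{enumerate}[(1)]
\item if the edge of sort $ab$ in a triangle with support $\{a,b,c\}$ is not bad, then the three names of the triangle occur in one constraint of $\X$;
\item for every cell of $\HH$, only a fraction $O(n^2q^{-1/2})$ of its lifts contains a bad edge.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the edge of sort $ab$ lie over $f$, and let $i$ and $j$ be the names on the other two edges. Since $r_0$ and $r_1$ accept $(z,i)$, so does $r_0+\lambda r_1$. Thus $\alpha(i)=\langle p,z\rangle=\beta(j)$, and so $(i,j)\in M_f$. As $i$ and $j$ are names, this pair comes from a constraint that also contains the name on $f$.

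For (2), observe that in a uniformly random lift of $f$ the pair $(\alpha,\beta)$ is uniform in the space defined by the $\Delta$ equations $\alpha(i_\ell)=\beta(j_\ell)$. The $\Delta$ common values are unconstrained, and so is the value of either polynomial at any one further point. For $(i,j)\notin M_f$, the functional $\alpha(i)-\beta(j)$ is therefore nonzero on this space. Hence at most a fraction $n^2/q$ of the lifts of $f$ is bad. By (R1), the lift of $f$ in a random lift of a cell is within $O(q^{-1/2})$ of uniform.
\end{proof}

\subsection{Construction of the graph}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $\HH_0$ have one vertex in each part and one edge for each variable of $\Y$. Every constraint has exactly one copy in $\HH_0$, so its colorings are the assignments of $\Y$, with the same cost. Apply in succession the separating gadget for every sort and the triangle gadget for every ordered triple, always with the same field $\F$. The resulting host $\HH_*$ has no parallel edges. Let $\G$ be obtained from $\HH_*$ by deleting every edge that lies over a bad edge of one of the triangle gadgets. A vertex consists of a bounded number of field elements, so $\G$ can be computed in time polynomial in $n$ and $q$.

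By Lemma~\ref{lem:bad}(1), every triangle of $\G$ is covered by a constraint of $\X$. Item (1) follows from Proposition~\ref{prop:triangles}.

Each gadget multiplies the number of copies of a constraint by a factor that depends only on which of the gadget's parts lie in its support. The family of gadgets is invariant under permutations of $[N]$. So the number of copies in $\HH_*$ depends only on the size of the support. By Lemma~\ref{lem:bad}(2) and evenness, the deletion removes at most a fraction $\xi=O(n^2q^{-1/2})$ of the copies of any constraint. This gives item (2) for large $q$.

Now take a coloring $\chi$ of $\G$ and extend it arbitrarily to $\HH_*$. Its cost increases by at most $\xi$. Undo the gadgets in reverse order. For each of them, open its sorts using Lemmas~\ref{lem:removal} and~\ref{lem:removable}, and then pass to the underlying host at no extra cost. After $S$ openings we reach an assignment of $\Y$. By the first bound in Lemma~\ref{lem:removal}, its cost is at most
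\[
\cost(\chi)+S\eps'+O(n^2q^{-1/2}).
\]
This gives item (4) for large $q$.

For item (3), identify the domain of $\T$ with a subset of $[d]$, and let $\psi_C$ be the indicator that $C$ is violated. A valid coloring has cost $0$. By the second bound in Lemma~\ref{lem:removal}, the final assignment has cost
\[
O\Bigl((n^2q^{-1/2})^{1/d^S}\Bigr).
\]
There is a constant $c$ such that every prime $q\geq(2n)^c$ makes this less than $1/n$ and is large enough for the earlier steps. The assignment then violates no constraint. Such a prime of polynomial size can be found by direct search.
\end{proof}

\section{Hardness results for promise and optimization problems}\label{sec:applications}

\subsection{Reduction from finite-domain promise CSP}
Let $t\geq 3$ bound the sizes of the cliques in $\mathcal F$ and $\mathcal F'$. Let $\sigma_N$ have one symbol $R_I$ for each $I\subseteq[N]$ with $3\leq|I|\leq t$. Let $\A_N(\mathcal F)$ be the $\sigma_N$-structure on the colors of $\mathcal F$ in which $R_I$ consists of the $\mathcal F$-free colorings of the complete graph on $I$. The problem $\PCSP_N(\mathcal F,\mathcal F')$ is to distinguish partite instances that map to $\A_N(\mathcal F)$ from those that do not map to $\A_N(\mathcal F')$.

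This is an ordinary promise CSP with finite templates. To see this, let $\A^*_N(\mathcal F)$ have one copy of each color for each sort, together with a unary relation for each sort, and let coordinate $ab$ of $R_I$ use the copies of sort $ab$. An input that uses a variable in two different sorts maps to neither starred template. Every other input amounts to a partite instance.

\begin{proof}[Proof of Theorem~\ref{thm:promise}]
We show equivalence with $\PCSP_N(\mathcal F,\mathcal F')$. Given an $N$-partite graph, take its edges as variables and its cliques with between $3$ and $t$ vertices as constraints. The solutions in the two templates are exactly the $\mathcal F$-free and the $\mathcal F'$-free colorings.

Conversely, given $\X$, let $\G$ be provided by Theorem~\ref{thm:main}, with $d$ bounding both numbers of colors. If $\X\to\A_N(\mathcal F)$, then the induced coloring of $\G$ is $\mathcal F$-free, because every clique with at least three vertices is covered by a constraint. If $\G$ has an $\mathcal F'$-free coloring, then this is a valid $\A_N(\mathcal F')$-coloring, and so $\X\to\A_N(\mathcal F')$.
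\end{proof}

A \emph{Siggers polymorphism} of a structure is a polymorphism $s$ satisfying $s(x,y,x,z,y,z)=s(y,x,z,x,z,y)$. The CSP of a finite structure is in P if the structure has one~\cite{Bulatov,Zhuk}, and it is NP-complete otherwise~\cite{BJK,Siggers}.

\begin{corollary}[first proved in~\cite{BFHP}]\label{cor:dichotomy}
For every finite family $\mathcal F$ of edge-colored cliques, $\Col(\mathcal F)$ is in P or NP-complete.
\end{corollary}
\begin{proof}
Order the vertices of the input and take its edges as variables. This reduces $\Col(\mathcal F)$ to the ordinary CSP of $\A_t(\mathcal F)$, with no sorts imposed. If this structure has a Siggers polymorphism, we are done. Otherwise, $\A^*_N(\mathcal F)$ has none for large $N$. Indeed, such a polymorphism restricts to a Siggers operation on the colors for each sort $ab$. By Ramsey's theorem these operations coincide for all sorts within some $t$-element set, which gives a Siggers polymorphism of $\A_t(\mathcal F)$. So $\CSP(\A_N^*(\mathcal F))$ is NP-complete, and it reduces to $\Col(\mathcal F)$ by Theorem~\ref{thm:promise}.
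\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}(1) for $t=3$]
By Dinur, Regev, and Smyth~\cite{DRS}, for every $c\geq2$ it is NP-hard to distinguish $2$-colorable $3$-uniform hypergraphs from those that are not $c$-colorable. Choose $N$ so that every $d$-edge-coloring of $\K_N$ has a monochromatic triangle, and put $c=d^{\binom N2}$.

Given a hypergraph, create a variable $(v,ab)$ for each vertex $v$ and each sort $ab$. For each hyperedge, listed as $(u,v,w)$, and all $a_1<a_2<a_3$ in $[N]$, require that $(u,a_1a_2)$, $(v,a_1a_3)$, and $(w,a_2a_3)$ are not all equal. Let $\G$ be given by Theorem~\ref{thm:main}. It is $\K_4$-free, since all supports have size $3$. A $2$-coloring of the hypergraph gives a solution, and hence a $2$-edge-coloring of $\G$ without monochromatic triangles.

Conversely, such a $d$-edge-coloring gives a solution $h$ with values in $[d]$. Color $v$ by the vector $(h(v,ab))_{ab}$. If a hyperedge were monochromatic, then its common vector would be a $d$-edge-coloring of $\K_N$ without monochromatic triangles. So the hypergraph is $c$-colorable.
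\end{proof}

\subsection{Approximation thresholds}
Fix $t\geq3$ and a cost function $\psi$. Let $\Gap(\alpha,\beta)$ be the problem of distinguishing graphs with $\opt_\psi\leq\alpha$ from graphs with $\opt_\psi\geq\beta$. For $N\geq t$, let $\Gap_N(\alpha,\beta)$ be the same problem for partite instances with supports of size $t$. This is a gap problem for a fixed finite, sorted constraint language.

\begin{corollary}\label{cor:approx}
Let $0<2\eps<\beta-\alpha$. For every $N\geq t$, the problem $\Gap_N(\alpha,\beta)$ reduces in poly-time to $\Gap(\alpha+\eps,\beta-\eps)$. For $N\geq t^2/\eps$, the problem $\Gap(\alpha,\beta)$ reduces in poly-time to $\Gap_N(\alpha+\eps,\beta-\eps)$.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{thm:weighted}. For the second, a random map from the vertices to $[N]$ fails to be injective on a given $\K_t$ with probability less than $\eps$. By the method of conditional expectations, we find a map that is injective on all but an $\eps$-fraction of the $\K_t$'s. These cliques form a partite instance whose variables are their edges, and omitting the others changes every average cost by at most $\eps$.
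\end{proof}

\subsection{The Ramsey multiplicity threshold}
We reduce from smooth label cover.

\begin{theorem}[Khot~\cite{Khot}]\label{thm:khot}
For every $\tau>0$ there are finite sets $L_U,L_V$ for which the following problem is NP-hard. The input is a biregular bipartite graph with sides $U,V$ and a map $\pi_{uv}\colon L_V\to L_U$ for each edge $uv$. For every $v\in V$ and all distinct $i,j\in L_V$, at most a $\tau$-fraction of the neighbors $u$ of $v$ satisfies $\pi_{uv}(i)=\pi_{uv}(j)$. One has to distinguish the case that some labeling $\ell$ satisfies $\pi_{uv}(\ell(v))=\ell(u)$ on all edges from the case that every labeling satisfies at most a $\tau$-fraction of them.
\end{theorem}

The test below is a variant of H\aa stad's test for set splitting~\cite{Hastad}. We place its queries on the edges of a clique so that a solution with no useful information about the labeling behaves like an edge-coloring of $\K_N$.

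\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
For (3), fix $N\geq t^2/\eps$ and an optimal $d$-edge-coloring of $\K_N$. Pull it back along a random map from the vertices to $[N]$, coloring the edges inside a fiber arbitrarily. The expected fraction of monochromatic $\K_t$'s is at most $\mu_d(t,N)+\eps\leq\mu_d(t)+\eps$. The method of conditional expectations makes this deterministic.

Since $\mu_d(t)>0$, part (1) for $t\geq4$ follows from (2), which we now prove. Choose $N$ with $\mu_d(t,N)\geq\mu_d(t)-\eps/3$. Choose a rational $0<\eta\leq\min\{1/2,\eps/(6d)\}$ and an integer $h$ with $(1-\eta)^h\leq\eta$. Take an instance from Theorem~\ref{thm:khot} with $\tau=\eta/(3h^2)$.

\emph{The instance.} The variables of sort $ab$ are the triples $(ab,v,x)$ with $v\in V$ and $x\in\{0,1\}^{L_V}$. A random constraint is generated as follows. Choose a uniformly random set $a_1<\dots<a_t$ in $[N]$, a uniformly random $u\in U$, and independent random neighbors $v_1,\dots,v_t$ of $u$. Write $\pi_i=\pi_{uv_i}$. For $i<j$, the variable of sort $a_ia_j$ is $(a_ia_j,v_i,x^{ij})$. All strings $x^{ij}$ other than $x^{13}$ and $x^{24}$ are uniform and independent. To obtain these two, choose $z\in\{0,1\}^{L_U}$ uniformly, and proceed independently for each $l\in L_V$:
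\begin{itemize}
\item let $x^{13}_l$ differ from $x^{12}_l$ with probability $1$ if $z_{\pi_1(l)}=1$, and with probability $\eta$ otherwise;
\item let $x^{24}_l$ differ from $x^{23}_l$ with probability $1$ if $z_{\pi_2(l)}=0$, and with probability $\eta$ otherwise.
\end{itemize}
All probabilities have a common denominator of polynomial size, so this distribution is a polynomial-size multiset $\X$ of constraints. Let $\psi$ indicate that a colored $\K_t$ is monochromatic. Let $\G$ be given by Theorem~\ref{thm:weighted} with error $\eps/3$. It is $\K_{t+1}$-free, and each of its $\K_t$'s is a copy of a constraint.

\emph{Completeness.} If $\ell$ satisfies all edges, give $(ab,v,x)$ the color $x_{\ell(v)}$. In every constraint, either the variables of sorts $a_1a_2$ and $a_1a_3$ get different colors, or those of sorts $a_2a_3$ and $a_2a_4$ do, according to the value of $z_{\ell(u)}$. So the induced $2$-edge-coloring of $\G$ has no monochromatic $\K_t$.

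\emph{Soundness.} Suppose that no labeling satisfies more than a $\tau$-fraction of the edges, and take an assignment with values in $[d]$. Fix a color $\gamma$ and the set $a_1<\dots<a_t$. Let $f_{ij,v}(x)$ indicate that $(a_ia_j,v,x)$ has color $\gamma$. Given $u$ and the $v_i$, Fourier expansion shows that the constraint is monochromatic in color $\gamma$ with probability
\begin{equation}\label{eq:fourier}
P\sum_{A,B\subseteq L_V}\hat f_{12,v_1}(A)\,\hat f_{13,v_1}(A)\,\hat f_{23,v_2}(B)\,\hat f_{24,v_2}(B)\,\kappa(A,B).
\end{equation}
Here $P\in[0,1]$ is the product of the means of the other functions $f_{ij,v_i}$. With $A_y=|A\cap\pi_1^{-1}(y)|$ and $B_y=|B\cap\pi_2^{-1}(y)|$,
\[
\kappa(A,B)=\prod_{y\in L_U}\tfrac12\Bigl((-1)^{A_y}(1-2\eta)^{B_y}+(1-2\eta)^{A_y}(-1)^{B_y}\Bigr).
\]
A factor with $A_y+B_y>0$ has absolute value at most $1-\eta$, and a factor with $A_y+B_y=1$ equals $-\eta$. Put $w_v(A)=|\hat f_{12,v}(A)\hat f_{13,v}(A)|$ and $w'_v(B)=|\hat f_{23,v}(B)\hat f_{24,v}(B)|$. For each $v$, both families sum to at most $1$ by Cauchy--Schwarz and Parseval.

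We bound the expected total absolute value of the terms with $(A,B)\neq(\emptyset,\emptyset)$. For each set $A$, fix a subset $A^*$ of size $\min\{|A|,h\}$. By smoothness, the terms for which $\pi_1$ is not injective on $A^*$, or $\pi_2$ is not injective on $B^*$, contribute at most $2h^2\tau$. Consider the other terms. If $|A|\geq h$ or $|B|\geq h$, then $|\kappa|\leq(1-\eta)^h\leq\eta$. If both sets are smaller and $\pi_1(A)\cap\pi_2(B)=\emptyset$, then some factor equals $-\eta$. These two kinds of terms contribute at most $\eta$ together. What is left is at most
\[
\Theta=\E\sum_{|A|,|B|<h,\ \pi_1(A)\cap\pi_2(B)\neq\emptyset}w_{v_1}(A)\,w'_{v_2}(B).
\]
Label each $v$ by a random element of a set $A$ drawn with probability $w_v(A)$. For each $u$, choose a random neighbor $v'$, draw $B$ with probability $w'_{v'}(B)$, and label $u$ by the image under $\pi_{uv'}$ of a random element of $B$. Use an arbitrary label if no nonempty set is drawn. In expectation, this labeling satisfies at least a fraction $\Theta/h^2$ of the edges, so $\Theta\leq h^2\tau$. The total error is thus at most $\eta+3h^2\tau=2\eta$.

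The term of~\eqref{eq:fourier} with $A=B=\emptyset$ is $\prod_{i<j}\E_xf_{ij,v_i}(x)$. Its expectation, summed over $\gamma$, has the following meaning. Choose $u$, and choose an independent neighbor of $u$ for every $a\in[N]$. Color each edge $ab$ of $\K_N$, where $a<b$, like the variable $(ab,v,x)$, where $v$ is the neighbor chosen for $a$ and $x$ is a fresh uniform string. The quantity in question is the expected fraction of monochromatic $\K_t$'s in this coloring of $\K_N$, so it is at least $\mu_d(t,N)$. Therefore
\[
\opt_\psi(\G)\geq\opt_\psi(\X)-\eps/3\geq\mu_d(t,N)-2d\eta-\eps/3\geq\mu_d(t)-\eps .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our lemma controls the cliques of the realization, but not its chordless cycles. It therefore does not cover the forbidden odd cycles of~\cite{BMP}, and the question about sparse incomparability remains open for general patterns. Relations of higher arity raise a different difficulty. Opening a sort then creates many new tuples that must be colored jointly, whereas Lemma~\ref{lem:removal} chooses a single color for each new edge.

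For promise problems on graphs of unbounded chromatic number, Theorem~\ref{thm:promise} shows that $\PCol(\mathcal F,\mathcal F')$ is at least as hard as $\PCSP_N(\mathcal F,\mathcal F')$ for every $N$. We do not know whether a single value of $N$ always captures its complexity, as it does when $\mathcal F=\mathcal F'$.

\end{document}
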